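\documentclass[final,1p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newdefinition{rmk}{Remark}[section]
\newdefinition{defe}{Definition}[section]
\newcommand{\LP}{\mathbf{H}_{LP}}
\newcommand{\HP}{\mathbf{H}_{HP}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bI}{\mathbf{I}_N}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bo}{\mathbf{0}}
\newcommand{\Dc}{D^{\complement}}

\begin{document}
\begin{frontmatter}
\title{Invertibility of Spline Wavelets on Circulant Graphs: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kotzagiannidis and Dragotti that higher-order graph (e-)spline wavelet transforms annihilate (exponential) polynomials and are invertible under conditions on the spectrum and the downsampling pattern. If all wavelet coefficients of a signal vanish, its two filtered versions have disjoint supports. When the product of the filters is semidefinite, this forces each version into the nullspace of the other filter, where the sampling hypotheses apply directly. One argument thus covers all orders, parameters and eigenvalue multiplicities, on bipartite and non-bipartite graphs alike. We also show that the sampling hypotheses are necessary, and identify a degenerate choice of parameters that has to be excluded from the original statement.
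\end{abstract}
\end{frontmatter}

\section{Introduction}
A wavelet transform for data on a graph should retain what makes its classical counterpart useful: it should be local, produce no more coefficients than there are samples, represent smooth signals sparsely, and lose no information. The last property is the least evident, because downsampling on an arbitrary set of vertices has no simple description in the frequency domain.

For circulant graphs, Kotzagiannidis and Dragotti \cite{KD} obtained all four properties by extending the first-order filterbank of Ekambaram et al.\ \cite{E13} to higher-order spline and exponential spline (e-spline) filters. Their main result is \cite[Thm.~3.2]{KD}, with \cite[Thm.~3.1]{KD} as its polynomial counterpart. In this work, we prove both by examining the two \emph{outputs} of the filterbank. These turn out to be exactly the vectors to which the sampling hypotheses apply, so the input never has to be decomposed.

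\medskip\noindent
{\bf Contributions.} The paper provides:
\begin{enumerate}
\item A proof, a few lines long, of an invertibility criterion for two commuting Hermitian filters with semidefinite product (Lemma \ref{lem:inv}).
\item Both theorems of \cite{KD} as direct consequences, including the annihilation properties. The spectral theorem is the only outside result used.
\item The converse statements. These show that the condition $\beta_n\neq0$ of \cite[Thm.~3.2]{KD} must be extended to pairs of opposite parameters.
\end{enumerate}

\noindent
{\bf Related Work.} The proofs in \cite[App.~A.1--A.2]{KD} follow a norm argument from \cite{Ethesis}. They expand the filters through binomial coefficients or elementary symmetric polynomials, and compare the norms of the even and odd parts to confine a null vector to certain eigenspaces. Its eigenvector expansion is then substituted back into the transform, separately for bipartite and non-bipartite graphs.

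The closest later result, and the shortest earlier proof of this kind known to us, is due to You and Yang \cite[Thm.~2]{YY}. Building on \cite{E15}, they treat filters whose sum is the identity. They apply the norm argument in the graph Fourier basis, split the null vector into two eigencomponents, and decouple these by elimination with the sampling matrix. The filters of \cite{KD} do not generally sum to the identity, so this route requires a normalization first. Our opening step is the same norm identity in polarized form. The saving comes afterwards, where a single use of commutativity replaces the splitting and the elimination. No expansion or normalization of the filters is needed.

The individual ingredients are familiar. Uniqueness sets on graphs come from Pesenson \cite{Pes}. Li, Jin and Shuman \cite{LJS} use them to invert filterbanks of ideal filters, for which the product of two different filters is zero. Matrices assembled from the rows or columns of a given pair are classical in circuit and complementarity theory \cite{Wil,SG}, where orthogonality of complementary vectors is a standard tool. Passing from a vanishing semidefinite form to an intersection of nullspaces is the usual way to prove that a saddle point matrix is nonsingular \cite{BGL}.

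\medskip
Section 2 fixes the setting, and Section 3 contains the argument and the two theorems. Section 4 treats other graphs, Section 5 gives examples, and Section 6 concludes. The appendix checks the hypotheses of the criterion for the two families of filters.

\section{Preliminaries}
\subsection{Notation}
Graph signals are vectors $\bx\in\mathbb{C}^N$ indexed by $V=\{0,\dots,N-1\}$, and $\bx^H$ is the conjugate transpose. We call a Hermitian matrix \emph{semidefinite} if its eigenvalues are all nonnegative or all nonpositive. Two consequences of the spectral theorem will be used.
\begin{itemize}
\item[(F1)] If $\bB$ is Hermitian with eigenvalues $\gamma_i$ and $q$ is a real polynomial, then $q(\bB)$ is Hermitian with eigenvalues $q(\gamma_i)$. Its nullspace is the sum of the eigenspaces of $\bB$ for which $q(\gamma_i)=0$.
\item[(F2)] If $\bF$ is semidefinite and $\bx^H\bF\bx=0$, then $\bF\bx=\bo$. Indeed, $\bF=\pm\mathbf{R}^H\mathbf{R}$ for some $\mathbf{R}$, and the hypothesis says that $\mathbf{R}\bx=\bo$.
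\end{itemize}

\begin{defe}
A set $D\subseteq V$ is a \emph{uniqueness set} for a subspace $\mathcal{U}\subseteq\mathbb{C}^N$ if $\bo$ is the only vector of $\mathcal{U}$ that vanishes on $D$.
\end{defe}
Equivalently, a basis of $\mathcal{U}$ remains linearly independent when restricted to $D$. Every set, including the empty one, is a uniqueness set for $\{\bo\}$.

\subsection{Circulant Graphs and Filterbanks}
An undirected circulant graph $G$ on $V$ has adjacency matrix and degree
\[
\bA=\sum_{j=1}^M d_j(\mathbf{\Pi}^j+\mathbf{\Pi}^{-j}),\qquad d=\sum_{j=1}^M2d_j>0,
\]
where $\mathbf{\Pi}$ is the cyclic shift, $d_j\geq0$ and $M\leq N/2$. We write $\bB=\bA/d$ and denote its eigenvalues by $\gamma_0,\dots,\gamma_{N-1}$.

A \emph{downsampling pattern} is a set $D\subseteq V$, with complement $\Dc$. Together with two $N\times N$ filters $\LP$ and $\HP$, it defines the critically sampled transform $\bW$ by
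\[
(\bW\bx)(t)=\begin{cases}(\LP\bx)(t),&t\in D,\\ (\HP\bx)(t),&t\in\Dc.\end{cases}
\]
Since $\bW$ is square, it is invertible exactly when its nullspace is trivial.

\section{Spline Wavelet Families and their Invertibility}
All invertibility statements in this paper rest on the following lemma. Only the first paragraph of its proof is needed for the theorems of \cite{KD}.

\begin{lem}\label{lem:inv}
Let $\LP$ and $\HP$ be commuting Hermitian matrices whose product $\bF$ is semidefinite. Then $\bW$ is invertible if and only if
\begin{itemize}
\item[(a)] $D$ is a uniqueness set for $\ker\HP$,
\item[(b)] $\Dc$ is a uniqueness set for $\ker\LP$, and
\item[(c)] $\ker\LP\cap\ker\HP=\{\bo\}$.
\end{itemize}
\end{lem}
\begin{proof}
Assume (a)--(c) and let $\bW\bx=\bo$. Then $\bu=\LP\bx$ vanishes on $D$ and $\bv=\HP\bx$ vanishes on $\Dc$, so $\bx^H\bF\bx=\bu^H\bv=0$. By (F2) and commutativity,
\[
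\HP\bu=\LP\bv=\bF\bx=\bo .
\]
Now (a) gives $\bu=\bo$, (b) gives $\bv=\bo$, and (c) gives $\bx=\bo$.

Conversely, let $\bW$ be invertible. Then (c) is clear. Hence $\LP$ maps $\ker\HP$ injectively into itself, and therefore onto itself. If $\bu\in\ker\HP$ vanishes on $D$, write $\bu=\LP\bx$ with $\HP\bx=\bo$. Then $\bW\bx=\bo$, so $\bx=\bu=\bo$. This proves (a), and (b) follows by symmetry.
\end{proof}

Annihilation comes from the e-graph Laplacian $\tilde d_\alpha\bI-\bA$ of \cite{KD}, where $\tilde d_\alpha=\sum_{j=1}^M2d_j\cos(\alpha j)$. We allow $\alpha$ to be real or purely imaginary, so that $\tilde d_\alpha$ is real. This matrix acts on a graph signal as the operator
\[
(\mathcal{L}_\alpha y)(t)=\tilde d_\alpha\,y(t)-\sum_{j=1}^Md_j\big(y(t+j)+y(t-j)\big),\qquad t\in\mathbb{Z},
\]
acts on its $N$-periodic extension. The next lemma is the standard finite difference form of the factorizations in \cite[Lemmas 3.1--3.2]{KD}. A polynomial of negative degree is understood to be zero.

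\begin{lem}\label{lem:ann}
For a polynomial $p$, the operator $\mathcal{L}_\alpha$ maps $p(t)e^{\pm i\alpha t}$ to $q(t)e^{\pm i\alpha t}$, where $q$ is a polynomial with $\deg q\leq\deg p-1$. If $\alpha=0$, then $\deg q\leq\deg p-2$.
\end{lem}
\begin{proof}
Substitution gives
\[
q(t)=\sum_{j=1}^Md_j\Big[e^{\pm i\alpha j}\big(p(t)-p(t+j)\big)+e^{\mp i\alpha j}\big(p(t)-p(t-j)\big)\Big].
\]
Each difference lowers the degree. For $\alpha=0$, each bracket is a second difference.
\end{proof}

A product of $r$ such operators only uses samples within distance $rM$. If it sends a sequence $y$ to zero, the corresponding matrix product applied to $(y(0),\dots,y(N-1))^T$ therefore vanishes at all nodes $rM\leq t\leq N-1-rM$, and at every node if $y$ is $N$-periodic. This is what is meant, here and in \cite{KD}, by annihilation \emph{up to a border effect}.

\subsection{Graph Spline Wavelets}
A filter with taps $h_j$, $j\in\mathbb{Z}$, has $m$ \emph{vanishing moments} if $\sum_jh_jj^n=0$ for $0\leq n<m$.

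\begin{thm}[cf.\ {\cite[Thm.~3.1]{KD}}]\label{thm:spline}
Let $G$ be a connected, undirected circulant graph, let $k\geq1$ be an integer, and put
\[
\LP=2^{-k}(\bI+\bB)^k,\qquad \HP=2^{-k}(\bI-\bB)^k .
\]
Then $\HP$ has $2k$ vanishing moments. The transform $\bW$ is invertible if and only if $D\neq\emptyset$ and, when $G$ is bipartite, also $\Dc\neq\emptyset$.
\end{thm}
\noindent\textit{Proof.} Given in Appendix A.1.

\medskip
On a bipartite graph, the high-pass set in \cite[Thm.~3.1]{KD} must thus be understood to be nonempty. For first-order filters this was pointed out in \cite{YY}.

\subsection{Graph E-Spline Wavelets}
Given parameters $\alpha_1,\dots,\alpha_T$, put $\beta_n=\tilde d_{\alpha_n}/d$ and
\[
\mathcal{U}_+=\sum_{n=1}^T\ker(\bB-\beta_n\bI),\qquad
\mathcal{U}_-=\sum_{n=1}^T\ker(\bB+\beta_n\bI).
\]
The main theorem reads as follows.

\begin{thm}[cf.\ {\cite[Thm.~3.2]{KD}}]\label{thm:espline}
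Let $G$ be an undirected circulant graph, let $k\geq1$ be an integer, and put
\[
\LP=\prod_{n=1}^T2^{-k}(\beta_n\bI+\bB)^k,\qquad
\HP=\prod_{n=1}^T2^{-k}(\beta_n\bI-\bB)^k .
\]
Up to a border effect, $\HP$ annihilates $p(t)e^{\pm i\alpha_nt}$ for every $n$ and every polynomial $p$ of degree at most $k-1$. Suppose further that
\begin{itemize}
\item[(i)] $k$ is even, or
\item[(ii)] the numbers $f(\gamma_i)=\prod_{n=1}^T(\beta_n^2-\gamma_i^2)^k$ are all nonnegative or all nonpositive.
\end{itemize}
Then $\bW$ is invertible if and only if
\begin{itemize}
\item[(a)] $D$ is a uniqueness set for $\mathcal{U}_+$,
\item[(b)] $\Dc$ is a uniqueness set for $\mathcal{U}_-$, and
\item[(c)] there are no indices $i,n,m$ with $\gamma_i=\beta_n=-\beta_m$.
\end{itemize}
In particular, if $|\beta_n|\neq|\gamma_i|$ for all $n$ and $i$, then $\bW$ is invertible for every $D$.
\end{thm}
\noindent\textit{Proof.} Given in Appendix A.2.

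\begin{rmk}
The last sentence of the theorem is the first invertibility assertion of \cite[Thm.~3.2]{KD}. The second assertion there allows parameters that are eigenvalues. Its two linear independence hypotheses are (a) and (b), and its lower bound $|D|\geq\dim\mathcal{U}_+$ follows from (a). Its requirement $\beta_n\neq0$ is the case $n=m$ of (c). The case $n\neq m$ is not stated in \cite{KD}, but whenever (c) fails, both filters annihilate a common eigenvector and no pattern gives an invertible transform (see Example 1). Condition (c) therefore removes only instances in which the conclusion is false.
\end{rmk}

For the usual alternating pattern, we recover the test at the end of \cite[App.~A.2]{KD}. Order the eigenvalues so that $\gamma_j$ belongs to the Fourier vector $(e^{2\pi ijt/N})_{t\in V}$.

\begin{cor}\label{cor:alt}
Let $N$ be even and let $D$ consist of the even nodes. Then (a) holds if and only if there is no $0\leq j<N/2$ for which both $\gamma_j$ and $\gamma_{j+N/2}$ lie in $\{\beta_1,\dots,\beta_T\}$. The same is true of (b), with $\{-\beta_1,\dots,-\beta_T\}$.
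\end{cor}
\begin{proof}
The spaces $\mathcal{U}_\pm$ have bases of Fourier vectors. The Fourier vectors with indices $j$ and $j+N/2$ agree on $D$ and are opposite on $\Dc$. On either set, those with $0\leq j<N/2$ restrict to nonzero multiples of the Fourier basis vectors of $\mathbb{C}^{N/2}$.
\end{proof}

\section{Beyond Circulant Graphs: An Extension}
Circulant structure plays no part in Lemma \ref{lem:inv}. The invertibility statement of Theorem \ref{thm:espline} holds, with the same proof, for any Hermitian $\bB$ and any real $\beta_n$. Under (ii), each factor may also have its own exponent $k_n\geq1$, with $f$ changed accordingly. This covers the variants mentioned in \cite{KD} for normalized adjacency matrices of undirected graphs and for non-separable transforms on product graphs.

The lemma also contains the invertibility theorem of You and Yang \cite[Thm.~2]{YY}. Their filters are $\frac12(\bI\pm\mathbf{G})$, where $\mathbf{G}$ is real symmetric and its eigenvalues other than $\pm1$ are all smaller, or all larger, than $1$ in modulus. The product $\frac14(\bI-\mathbf{G}^2)$ is then semidefinite. Their two rank conditions are (a) and (b), and (c) holds because the filters sum to the identity.

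\section{Illustrative Examples}
In both examples, $G$ is the simple cycle of even length $N\geq4$, so that $\beta_n=\cos\alpha_n$ and $\gamma_j=\cos(2\pi j/N)$.

\medskip\noindent
{\bf Example 1:} Let $k=2$ and $(\alpha_1,\alpha_2)=(0,\pi)$. Then $\beta_1=1$ and $\beta_2=-1$ are distinct nonzero eigenvalues, and $\mathcal{U}_+=\mathcal{U}_-$ is spanned by the signals $1$ and $(-1)^t$. These are linearly independent on $D=\{0,1\}$ and on $\Dc$, so the printed hypotheses of \cite[Thm.~3.2]{KD} hold. However, $\bW=\LP=\HP=\frac1{16}(\bI-\bB^2)^2$ annihilates constants. Hence (c) cannot be weakened to $\beta_n\neq0$.

\medskip\noindent
{\bf Example 2:} Let $k$ be even and $\alpha_n=2\pi l_n/N$, with integers $0<l_1<\dots<l_T<N/4$. All $\beta_n$ are positive, so (c) holds. Since $\gamma_{j+N/2}=-\gamma_j$, Corollary \ref{cor:alt} shows that the alternating pattern gives an invertible transform. So does any pattern in which $D$ and $\Dc$ each contain $2T$ consecutive nodes. Indeed, each of $\mathcal{U}_\pm$ is spanned by $2T$ distinct Fourier vectors, whose restrictions to such nodes form a nonsingular Vandermonde matrix up to a scaling of the columns.

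\section{Conclusion}
The invertibility of graph (e-)spline wavelet transforms follows from two properties of the filters: they commute, and their product is semidefinite. Under these properties, the admissible downsampling patterns are determined entirely by the two nullspaces. If the product is indefinite, conditions (a)--(c) remain necessary, since the converse in Lemma \ref{lem:inv} does not use the sign, but the present argument does not decide invertibility.

\appendix
\section{}
\subsection*{A.1}
\begin{proof}[Proof of Theorem \ref{thm:spline}]
The taps of $\HP$ are those of $(2d)^{-k}\mathcal{L}_0^k$. By Lemma \ref{lem:ann}, this operator sends $t^n$ to zero for $n<2k$. Evaluating at $t=0$ gives the vanishing moments.

The identity
\[
\bx^H(\bI\pm\bB)\bx=\frac1{2d}\sum_{s,t\in V}A_{s,t}\,|x(s)\pm x(t)|^2
\]
shows that $|\gamma_i|\leq1$. The filters commute and are Hermitian, and their product has eigenvalues $4^{-k}(1-\gamma_i^2)^k\geq0$, so Lemma \ref{lem:inv} applies. By (F1), the identity and connectivity, $\ker\HP=\ker(\bI-\bB)$ consists of the constants. Likewise, $\ker\LP=\ker(\bI+\bB)$ consists of the signals with $x(s)=-x(t)$ on every edge. This space is spanned by a vector with entries $\pm1$ if $G$ is bipartite, and is trivial otherwise. Thus (c) always holds, (a) says that $D\neq\emptyset$, and (b) says that $\Dc\neq\emptyset$ if $G$ is bipartite.
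\end{proof}

\subsection*{A.2}
\begin{proof}[Proof of Theorem \ref{thm:espline}]
The filter $\HP$ corresponds to $(2d)^{-kT}\prod_n\mathcal{L}_{\alpha_n}^k$. The factors commute, and by Lemma \ref{lem:ann}, $\mathcal{L}_{\alpha_n}^k$ sends $p(t)e^{\pm i\alpha_nt}$ to zero when $\deg p\leq k-1$. This proves annihilation.

The filters are real polynomials in $\bB$, so they commute and are Hermitian. By (F1), their product has eigenvalues $4^{-kT}f(\gamma_i)$ and is semidefinite under (i) or (ii). Again by (F1), $\ker\HP=\mathcal{U}_+$ and $\ker\LP=\mathcal{U}_-$. These two sums of eigenspaces meet trivially exactly when they share no eigenvalue, which is condition (c) of the theorem. Lemma \ref{lem:inv} now gives the equivalence. If $|\beta_n|\neq|\gamma_i|$ for all $n$ and $i$, then $\mathcal{U}_\pm=\{\bo\}$, and (a)--(c) hold for every $D$.
\end{proof}

\end{document}
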